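\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\theenumi}{\alph{enumi}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\shift}[1]{\langle #1 \rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ocT}{\overline{\cT}}
\newcommand{\oT}{\overline{T}}
\newcommand{\oQ}{\overline{Q}}
\numberwithin{equation}{section}

\title[The mutation rule for loops and 2-cycles]{A short proof of the mutation rule for loops and 2-cycles in 2-CY triangulated categories}
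\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the rule of Bertani-{\O}kland and Oppermann for mutating quivers of 2-CY tilted algebras at oriented cycles and, through a Galois covering, at vertices with loops and 2-cycles. The main step is to compute the dimension of one extension space in two ways. This replaces both Palu's formula and the matrix calculation in the original proof. No potential is needed, and the categories need not be algebraic.
\end{abstract}

\maketitle

\section{Introduction and Results}

Cluster-tilting objects were introduced in \cite{BMRRT} as a categorical counterpart of the clusters of Fomin and Zelevinsky. In a 2-Calabi-Yau (2-CY) triangulated category, every indecomposable summand of such an object can be exchanged for a unique other one (\cite{IY}). When there are no loops or 2-cycles, the quiver of the endomorphism algebra then changes by Fomin-Zelevinsky mutation. This is shown in \cite{BMR,BIRSc} by comparing exchange triangles before and after the mutation.

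At a vertex with a loop the summand can still be exchanged, but Fomin-Zelevinsky mutation is not defined. Bertani-{\O}kland and Oppermann \cite{BO} found a rule for this situation, assuming that the category has a Galois covering without loops and 2-cycles. In the covering the loop unwinds to oriented cycles. They show how to mutate at a whole cycle at once (\cite[Theorem~3.4]{BO}), and that the result projects to the required quiver (\cite[Theorem~4.4]{BO}).

Their proof starts from the formula $M'=SMS^t$ of Palu \cite{P}, which is itself obtained from derived equivalences constructed in a Frobenius model of the category. A potential is used to match the arrows entering the cycle with those leaving it. The product $SMS^t$ is then expanded, block by block, in an appendix. We know of no other proof. The aim of this paper is to give one that needs none of these three steps.

Let $T=T_m\oplus T_f$ be a cluster-tilting object, where $T_m$ is to be mutated and $T_f$ stays fixed. Let $\Lambda$ be the endomorphism algebra of $T_m$ modulo the maps factoring through $\add T_f$. For a fixed vertex $X$, the arrows from $X$ to the mutated vertices generate a right $\Lambda$-module $F_X$, and the arrows in the opposite direction generate a left $\Lambda$-module $G_X$.

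First, we show that mutation interchanges $F_X$ and $G_X$ up to duality, and that for fixed vertices $X\neq Y$ it preserves the number
\[
 \#\{\text{arrows } X\to Y\}-\#\{\text{arrows } Y\to X\}+\dim F_X\otimes_\Lambda G_Y .
\]
This holds for arbitrary $\Lambda$, and it is proved by computing one extension space in two ways.

Second, we specialize to cycles. Then $F_X$ and $G_X$ are sums of uniserial modules. The non-projective summands come back unchanged after mutation, and the projective ones change sides. The rule is read off from this (Theorem~\ref{thm.cycles}).

Finally, we pass to the base of the covering (Theorem~\ref{thm.loops}). Our two theorems contain the two theorems of \cite{BO} quoted above. We do not treat the other results of that paper, such as the classification in finite type.

Beyond standard facts on approximations and Nakayama algebras, we rely only on the results of Iyama and Yoshino \cite{IY} by which the mutation is defined. The statement of the rule, including the labelling of the new vertices, is due to \cite{BO}. The invariant above does the work that Palu's formula does there. For a general theory of such change-of-basis formulas, allowing loops and 2-cycles, see \cite{GP}. Other approaches to coverings and loops can be found in \cite{PS,LM}.

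The paper is organized as follows. Section~\ref{sec.background} fixes notation and recalls what we need about exchange triangles, reduction and coverings. In Section~\ref{sec.cycles} we establish the invariant and deduce the rule for cycles. Section~\ref{sec.loops} treats loops and 2-cycles.

\section{Background}\label{sec.background}

\subsection{Conventions}
We work over an algebraically closed field $k$, with duality $D=\Hom_k(-,k)$. Categories are $k$-linear, Hom-finite and Krull-Schmidt. Morphisms and paths are composed from left to right. Throughout, $\cT$ is a 2-CY triangulated category, and $(V,W)=\cT(V,W)$. We put $e(V,W)=\dim(V,W[1])$, so that $e(V,W)=e(W,V)$.

A \emph{cluster-tilting object} is a basic object $T$ with $\add T=\{W\mid e(T,W)=0\}$. We identify its indecomposable summands with the vertices of the quiver $Q$ of $(T,T)$. We write $a(X,Y)$ for the number of arrows $X\to Y$, and $q(X,Y)=a(X,Y)-a(Y,X)$. For a second cluster-tilting object $T'$ we use $Q'$, $a'$ and $q'$.

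\subsection{Exchange triangles}
The triangles in the next lemma form the Auslander-Reiten 4-angle of \cite[Section~3]{IY}. If there is no loop at $X$, they are the usual exchange triangles. We include the short proof.

\begin{lemma}\label{lem.exchange}
For a vertex $X$ of a cluster-tilting object $T$ there are triangles
\[
 X\to X^+\to X^*\to X[1] \qquad\text{and}\qquad X^*\to X^-\to X\to X^*[1]
\]
in which $X\to X^+$ is a source map and $X^-\to X$ is a sink map in $\add T$. We have $e(X^*,Z)=0$ for all vertices $Z\neq X$. The composition $\varphi_X\colon X^+\to X^*\to X^-$ is radical, and it induces exact sequences
\begin{equation}\label{eq.radical}
\begin{gathered}
 (X^-,T)\to(X^+,T)\to\rad(X,T)\to 0,\\
 (T,X^+)\to(T,X^-)\to\rad(T,X)\to 0 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Complete the source map to the first triangle. A summand of $X^*$ lying in $\add T$ would map to zero in $X[1]$ and split off from the triangle, so by minimality there is none. The space $(X^*,T[1])$ is the cokernel of $(X^+,T)\to(X,T)$. Hence $e(X^*,X)=1$, and $e(X^*,Z)=0$ for $Z\neq X$.

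Complete a nonzero map $X\to X^*[1]$ to the second triangle. Then $(T,X)$ maps onto the one-dimensional space $(T,X^*[1])$. It follows that $X^-\in\add T$, and that $(T,X^-)\to(T,X)$ has image $\rad(T,X)$. Since $X^*$ has no summand in $\add T$, the map $X^-\to X$ is right minimal and $\varphi_X$ is radical. The sequences \eqref{eq.radical} are exact because $(X^-,T)\to(X^*,T)$ and $(T,X^+)\to(T,X^*)$ are surjective.
\end{proof}

Note that a vertex $Z$ occurs $a(X,Z)$ times in $X^+$ and $a(Z,X)$ times in $X^-$.

\subsection{Iyama-Yoshino's reduction}\label{sec.IY}
Let $T=T_m\oplus T_f$ be cluster-tilting. Put $\cD=\add T_f$ and $\cZ=\{W\mid e(T_f,W)=0\}$, and let $\cU=\cZ/[\cD]$ be the quotient by the maps factoring through $\cD$. We use the following results of \cite[Section~4]{IY}.

The category $\cU$ is triangulated and 2-CY. Its shift $\shift{1}$ is given by triangles
\begin{equation}\label{eq.shift}
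 W\to D_W\to W\shift{1}\to W[1]
\end{equation}
in $\cT$, where the first map is a minimal left $\cD$-approximation, and it acts on morphisms through morphisms of such triangles. If $W$ has no summand in $\cD$, then neither has $W\shift{1}$, and the second map is a minimal right $\cD$-approximation. The cluster-tilting objects of $\cU$ correspond bijectively to those of $\cT$ having $T_f$ as a summand.

In particular $T_m$ and $T_m'=T_m\shift{1}$ are cluster-tilting in $\cU$, and $T'=T_m'\oplus T_f$ is cluster-tilting in $\cT$. We call $T'$ the \emph{mutation} of $T$ at $T_m$. If $T_m$ is indecomposable, then $T_m'$ is the other complement of $T_f$ (\cite[Section~5]{IY}).

\subsection{Coverings}\label{sec.coverings}
Let $\Gamma$ be a finite group of $k$-linear automorphisms of $\cT$, acting freely on the isomorphism classes of indecomposables. A \emph{Galois covering} with group $\Gamma$ (see \cite{G}) is a triangle functor $\pi\colon\cT\to\ocT$ to a 2-CY triangulated category with the following properties. It satisfies $\pi g=\pi$ for all $g\in\Gamma$. It induces a bijection from the $\Gamma$-orbits of indecomposables of $\cT$ to the indecomposables of $\ocT$, up to isomorphism. It induces isomorphisms
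\begin{equation}\label{eq.covering}
 \bigoplus_{g\in\Gamma}\cT(V,gW)\simeq\ocT(\pi V,\pi W).
\end{equation}
The \emph{lift} of a basic object of $\ocT$ is the basic object of $\cT$ consisting of all indecomposables lying over its summands. Finiteness of $\Gamma$ is what makes the lift an object, as it is in \cite{BO}.

\section{Mutating at oriented cycles}\label{sec.cycles}

We keep the notation of Subsection~\ref{sec.IY}. The summands of $T_f$ are called \emph{fixed} vertices, and the others \emph{mutated} vertices. The arrows of $Q$ are divided accordingly into $Q_{m,m}$, $Q_{m,f}$, $Q_{f,m}$ and $Q_{f,f}$. Put $\Lambda=\cU(T_m,T_m)$ and $\Lambda'=\cU(T_m',T_m')$. These algebras have quivers $Q_{m,m}$ and $Q'_{m,m}$, and $\shift{1}$ induces an isomorphism between them.

\subsection{An invariant of mutation}
In this subsection $\Lambda$ is arbitrary. For a fixed vertex $X$ and $W\in\cZ$ we define
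\[
 F_X(W)=\frac{\rad(X,W)}{\rad(X,T_f)\cdot(T_f,W)},\qquad
 G_X(W)=\frac{\rad(W,X)}{(W,T_f)\cdot\rad(T_f,X)} .
\]
These vanish on $\cD$, so they are functors on $\cU$. Written without an argument, $F_X$ and $G_X$ denote the right and left $\Lambda$-modules $F_X(T_m)$ and $G_X(T_m)$. Likewise $F_X'$ and $G_X'$ denote the $\Lambda'$-modules $F_X(T_m')$ and $G_X(T_m')$.

Tensoring \eqref{eq.radical} over $(T,T)$ with its quotient $\Lambda$ gives projective presentations
\begin{equation}\label{eq.presentation}
\begin{gathered}
 \cU(X^-,T_m)\to\cU(X^+,T_m)\to F_X\to0,\\
 \cU(T_m,X^+)\to\cU(T_m,X^-)\to G_X\to0,
\end{gathered}
\end{equation}
both induced by the same radical map $\varphi_X$. In particular, the top of $F_X$ counts the arrows from $X$ to the mutated vertices, and the top of $G_X$ counts the arrows from the mutated vertices to $X$. The same holds for $T'$.

\begin{lemma}\label{lem.duality}
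There is an isomorphism $F_X(W\shift{1})\simeq DG_X(W)$, natural in $W\in\cU$. If $W$ has no summand in $\cD$, the dimension of this space is the multiplicity of $X$ in $D_W$.
\end{lemma}

\begin{proof}
We may assume that $W$ has no summand in $\cD$. The two minimal approximations in \eqref{eq.shift} induce projective covers of the $(T_f,T_f)$-modules $(T_f,W\shift{1})$ and $(W,T_f)$. Taking tops at $X$, we get
\[
 F_X(W\shift{1})\simeq(X,D_W)/\rad,\qquad G_X(W)\simeq(D_W,X)/\rad .
\]
Composition is a perfect pairing between these spaces, with values in $(X,X)/\rad=k$. A morphism between two triangles \eqref{eq.shift} acts on both spaces through its middle component, and the two actions are adjoint. This gives naturality.
\end{proof}

\begin{proposition}\label{prop.invariant}
For fixed vertices $X\neq Y$ we have
\[
 q(X,Y)+\dim F_X\otimes_\Lambda G_Y=q'(X,Y)+\dim F'_X\otimes_{\Lambda'}G'_Y .
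\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem.exchange} to $X$ as a vertex of $T$, and to $Y$ as a vertex of $T'$. Thus $X^\pm\in\add T$ and $Y^\pm\in\add T'$, and $e(X^*,Y)=e(X,Y^*)=0$. We compute $e(X^*,Y^*)$ in two ways. For $W\in\cT$ put
\[
 \rho(W)=\dim\Coker\bigl((X^+,W)\to(X,W)\bigr),\quad
 \lambda(W)=\dim\Coker\bigl((W,Y^-)\to(W,Y)\bigr).
\]
So $\rho(W)$ is the dimension at $X$ of the top of $(T,W)$, which is the multiplicity of $X$ in the minimal right $\add T$-approximation of $W$. Dually, $\lambda(W)$ is the multiplicity of $Y$ in the minimal left $\add T'$-approximation of $W$.

The long exact sequences of the triangles $X\to X^+\to X^*$ and $Y^*\to Y^-\to Y$ give
\begin{align*}
 e(X^*,W)&=\rho(W)+e(X^+,W) &&\text{if } e(X,W)=0,\\
 e(W,Y^*)&=\lambda(W)+e(W,Y^-) &&\text{if } e(W,Y)=0.
\end{align*}
The triangle $Y\to Y^+\to Y^*$ gives an exact sequence $(T,Y)\to(T,Y^+)\to(T,Y^*)\to0$. Since taking tops is right exact and $\rho(Y)=0$, we get $\rho(Y^*)=\rho(Y^+)$. Dually, $\lambda(X^*)=\lambda(X^-)$. Expanding first in $X$ and then in $Y$, and then in the other order, we find
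\begin{align*}
 e(X^*,Y^*)&=\rho(Y^+)+e(X^+,Y^*)=\rho(Y^+)+\lambda(X^+)+e(X^+,Y^-),\\
 e(X^*,Y^*)&=\lambda(X^-)+e(X^*,Y^-)=\lambda(X^-)+\rho(Y^-)+e(X^+,Y^-).
\end{align*}
Hence
\begin{equation}\label{eq.count}
 \lambda(X^+)-\lambda(X^-)=\rho(Y^-)-\rho(Y^+).
\end{equation}

For $W\in\add T_m$, the first map in \eqref{eq.shift} is even a left $\add T'$-approximation, because $e(W\shift{1},T')=0$. The second is a right $\add T$-approximation, because $e(T,W)=0$. By Lemma~\ref{lem.duality}, therefore, $\lambda=\dim G_Y(-)$ on $\add T_m$ and $\rho=\dim F_X(-)$ on $\add T_m'$. On $\cD$, the functions $\lambda$ and $\rho$ count the summands $Y$ and $X$, respectively. So \eqref{eq.count} reads
\begin{equation}\label{eq.count2}
 q(X,Y)+\dim G_Y(X^+)-\dim G_Y(X^-)=q'(X,Y)+\dim F_X(Y^-)-\dim F_X(Y^+).
\end{equation}

Finally, the kernel and cokernel of $G_Y(\varphi_X)$ are found by applying $\Hom_\Lambda(-,G_Y)$ and $-\otimes_\Lambda G_Y$ to the presentations \eqref{eq.presentation}. Doing the same for $F_X(\varphi_Y)$ over $\Lambda'$, we obtain exact sequences
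\begin{gather*}
 0\to\Hom_\Lambda(G_X,G_Y)\to G_Y(X^-)\to G_Y(X^+)\to F_X\otimes_\Lambda G_Y\to0,\\
 0\to\Hom_{\Lambda'}(F'_Y,F'_X)\to F_X(Y^+)\to F_X(Y^-)\to F'_X\otimes_{\Lambda'}G'_Y\to0 .
\end{gather*}
By Lemma~\ref{lem.duality} the two $\Hom$-spaces are isomorphic. Inserting the dimensions into \eqref{eq.count2} proves the claim.
\end{proof}

\subsection{The rule for cycles}

\begin{setup}[for mutation at cycles]\label{setup.cycles}
Assume that $\Lambda$ is a self-injective Nakayama algebra, not necessarily connected. Thus each component of $Q_{m,m}$ is of one of two kinds:
\begin{enumerate}
\item an oriented cycle of some length $l\ge1$, with all paths of some length $L\ge2$ as relations;
\item a single vertex without arrows, in which case we put $L=1$.
\end{enumerate}
The number $L$ always refers to the component at hand. We write $M_i$ for the summand of $T_m$ at the vertex $i$, and $i+1$ for the successor of $i$, with $i+1=i$ in case (b). Every arrow of $Q_{m,m}$ is denoted by $\alpha$.
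\end{setup}

The indecomposable $\Lambda$-modules are uniserial, and they are determined by their sequences of composition factors (see \cite[IV.2]{ARS}). We write $[i,i+r-1]$ for the module of length $r$ with factors $i,i+1,\dots,i+r-1$. Its top is the first factor if it is a right module, and the last factor if it is a left module. It is projective precisely if $r=L$.

Part (b) of the next lemma is a case of the known fact that self-injective cluster-tilting objects are stable under the square of the shift (see \cite{R} and \cite[Proposition~4.4]{HI}).

\begin{lemma}\label{lem.period}
For every mutated vertex $i$ we have {\rm(a)} $i+L=i-1$, and {\rm(b)} $M_i\shift{2}\simeq M_{i-2}$.
\end{lemma}

\begin{proof}
(a) This is trivial for $L=1$. For $L\geq 2$, tensor the first sequence of \eqref{eq.radical} for the vertex $M_i$ with $\Lambda$. We get an exact sequence
\[
 \cU(M_{i-1},T_m)\to\cU(M_{i+1},T_m)\to\rad\cU(M_i,T_m)\to0 .
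\]
The kernel of the second map is the simple module at $i+L$, and it is a quotient of the projective module at $i-1$.

(b) By (a), the left module $\cU(T_m,M_i\shift{2})\simeq D\cU(M_i,T_m)=[i,i+L-1]$ is the projective module at $i-2$. So there is a triangle $K\to M_{i-2}\xrightarrow{h}M_i\shift{2}\to K\shift{1}$ in $\cU$ such that $\cU(T_m,h)$ is bijective. Surjectivity gives $\cU(T_m,K\shift{1})=0$, so $K\in\add T_m$. Injectivity then shows that $K\to M_{i-2}$ vanishes. Thus $h$ is a split monomorphism between indecomposables, and hence an isomorphism.
\end{proof}

We label the summands of $T'_m$ symmetrically, by $M_i'=M_{i+1}\shift{1}\simeq M_{i-1}\shift{-1}$. With this labelling $\Lambda'$ has the same quiver and relations as $\Lambda$. Lemma~\ref{lem.duality} gives
\begin{equation}\label{eq.rotation}
 F_X(M'_i)\simeq DG_X(M_{i+1}),\qquad G_X(M'_i)\simeq DF_X(M_{i-1}),
\end{equation}
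compatibly with the module structures. So $F_X'$ is obtained from $G_X$ by dualizing and lowering all labels by one, and $G_X'$ is obtained from $F_X$ by dualizing and raising all labels by one.

Next we choose the arrows at a fixed vertex $X$. In $\cU$, the map $\varphi_X$ is a matrix whose nonzero entries are of the form $\alpha^r$ times a unit, with $1\le r<L$. An entry with $r$ minimal divides all entries in its row and in its column, so it can be split off. By induction, $\varphi_X$ is isomorphic in $\cU$ to a direct sum of maps
\[
 M_i\xrightarrow{\alpha^r}M_{i+r}\quad(1\le r<L),\qquad M_i\to0,\qquad 0\to M_i .
\]
Decompose $X^+$ and $X^-$ accordingly, and take the components of the source and sink maps as the arrows between $X$ and the mutated vertices. A summand of the first type gives two arrows $X\to i$ and $i+r\to X$, which we call \emph{paired}. The other two types give a single arrow $X\to i$ or $i\to X$, which we call \emph{free}.

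By \eqref{eq.presentation} we have $F_X=\bigoplus\gamma\Lambda$ and $G_X=\bigoplus\Lambda\beta$, where $\gamma$ and $\beta$ run through the arrows of $Q_{f,m}$ and $Q_{m,f}$ at $X$. The nonzero elements $\gamma\alpha^t$ and $\alpha^t\beta$ form bases. The free arrows are those that generate projective summands. By the Krull-Schmidt theorem, the following rule does not depend on the choices made.

\begin{theorem}[Mutation rule for cycles]\label{thm.cycles}
In Setup~\ref{setup.cycles}, construct a quiver $\mu(Q)$ from $Q$ as follows.
\begin{enumerate}
\item Keep the arrows of $Q_{m,m}$, the arrows of $Q_{f,f}$, and all paired arrows.
\item Replace each free arrow $\gamma\colon X\to i$ by an arrow $[\gamma\alpha^L]^t\colon i+L\to X$, and each free arrow $\beta\colon i\to X$ by an arrow $[\alpha^L\beta]^t\colon X\to i-L$.
\item Add an arrow $[\gamma\alpha^s\beta]\colon X\to Y$ for each path $\gamma\alpha^s\beta$, $s\geq0$, between fixed vertices $X$ and $Y$ such that $\gamma\alpha^s\neq0$ in $F_X$, $\alpha^s\beta\neq0$ in $G_Y$, and at least one of $\gamma$ and $\beta$ is free.
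\end{enumerate}
Then $\mu(Q)$ and $Q'$ have the same arrows at all mutated vertices, and they have the same skew-symmetric matrix. In particular, if $Q'$ has no loops or 2-cycles, then it is obtained from $\mu(Q)$ by deleting loops and 2-cycles.
\end{theorem}

\begin{proof}
We have already seen that $Q'_{m,m}=Q_{m,m}$. By \eqref{eq.presentation} and \eqref{eq.rotation}, the summands of $\varphi_X$ contribute to the four modules as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}\hline
 \text{arrows} & F_X & G_X & F'_X & G'_X\\ \hline
 X\to i,\ i+r\to X & [i,i+r-1] & [i+1,i+r] & [i,i+r-1] & [i+1,i+r]\\ \hline
 X\to i \text{ free} & [i,i+L-1] & 0 & 0 & [i+1,i+L]\\ \hline
 i\to X \text{ free} & 0 & [i-L+1,i] & [i-L,i-1] & 0\\ \hline
\end{array}
\]
The tops of the last two columns give the arrows of $Q'$ between $X$ and the mutated vertices. They are the ones prescribed in (a) and (b).

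Let $X\neq Y$ be fixed vertices, and let $n(X,Y)$ be the number of arrows $X\to Y$ added in (c). It remains to show that $q'(X,Y)=q(X,Y)+n(X,Y)-n(Y,X)$.

We mark the non-projective part of a module by $\circ$. By the first row of the table, $F_X^\circ\otimes_\Lambda G_Y^\circ$ and $F_X'^{\circ}\otimes_{\Lambda'}G_Y'^{\circ}$ have the same dimension $d$. Tensoring with the projective module at a vertex is evaluation at that vertex. Hence
\[
 \dim F_X\otimes_\Lambda G_Y-d
 =\sum_{X\to i\text{ free}}\dim G_Y(M_i)+\sum_{j\to Y\text{ free}}\dim F^\circ_X(M_j)=n(X,Y).
\]
Indeed, the first sum counts the paths in (c) whose first arrow is free, and the second sum counts the remaining ones.

By the table and Lemma~\ref{lem.period}(a), the module $F'_X$ has one projective summand at $j+1$ for each free arrow $j\to X$. Likewise $G'_Y$ has one at $i-1$ for each free arrow $Y\to i$. Using \eqref{eq.rotation}, we get
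\begin{align*}
 \dim F'_X\otimes_{\Lambda'}G'_Y-d
 &=\sum_{j\to X\text{ free}}\dim G_Y(M'_{j+1})+\sum_{Y\to i\text{ free}}\dim F'^{\circ}_X(M'_{i-1})\\
 &=\sum_{j\to X\text{ free}}\dim F_Y(M_j)+\sum_{Y\to i\text{ free}}\dim G^\circ_X(M_i)=n(Y,X),
\end{align*}
where now the paths from $Y$ to $X$ are sorted by whether their last arrow is free. Proposition~\ref{prop.invariant} completes the proof.
\end{proof}

\begin{remark}
Theorem~3.4 of \cite{BO} is the case of a single cycle with $l\geq3$ and $L=l-1$, in an algebraic category without loops and 2-cycles, with relations given by a potential. Setup~3.3 there prints $l$ for the length of the relations, but the calculations and examples use $l-1$, and Lemma~\ref{lem.period}(a) shows that $L=l$ cannot occur.

The classes $C_s$ and $B_s$ of \cite{BO} consist of the arrows that generate a summand of length $s+1$ of $F_X$ or $G_X$. So $C_{l-2}$ and $B_{l-2}$ are the free arrows, and the classes with $0\le s\le l-3$ are the paired ones. Here we read ``factors through an arrow in $Q_{f,f}$'' as ``factors through a radical map in $\cD$'', that is, as vanishing in $F_X$ or $G_X$. This meaning, with arrows chosen as above, is what the formula for the matrix $S$ in \cite{BO} requires. The pairing is the relation $C_s^t=A^{s+1}B_s$, which \cite{BO} takes from the potential. For Jacobian algebras, $\varphi_X$ corresponds to a matrix of second derivatives of the potential (compare \cite{BIRSm}).
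\end{remark}

\begin{example}[{\cite[Example~3.5]{BO}}]
Consider the cluster-tilted algebra of type $\mathbb{A}_9$ with a central triangle $1_1\to1_2\to1_3\to1_1$ and three further triangles $1_j\to2_j\to3_j\to1_j$, where $j\in\mathbb{Z}/3$. We mutate at the central triangle, so $L=2$. No fixed vertex is joined to this triangle in both directions, so there are no paired arrows. Step (b) produces arrows $1_{j+2}\to3_j$ and $2_j\to1_{j+1}$. Step (c) adds $3_j\to2_j$ and $3_j\to2_{j+1}$, and the first of these cancels against $2_j\to3_j$. Thus $Q'$ consists of the central triangle and the triangles $1_{j+2}\to3_j\to2_{j+1}\to1_{j+2}$.
\end{example}

\section{Mutating at loops and 2-cycles}\label{sec.loops}

We now transport the rule along a covering. The hypothesis on $\Lambda$ turns out to hold automatically.

\begin{setup}[for mutation at loops and 2-cycles]\label{setup.loops}
Let $\pi\colon\cT\to\ocT$ be a Galois covering with group $\Gamma$. Let $\oT=\oT_m\oplus\oT_f$ be a cluster-tilting object of $\ocT$, with quiver $\oQ$. Assume that $\oT_m$ is indecomposable and carries at most one loop. Any number of 2-cycles is allowed. We denote by $\oT'=\oT'_m\oplus\oT_f$ the mutation of $\oT$ at $\oT_m$, and by $\oQ'$ its quiver. Let $T=T_m\oplus T_f$ be the lift of $\oT_m\oplus\oT_f$.
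\end{setup}

For the lift of a basic object, with quiver $Q$, we let $\pi(Q)$ be the quiver whose vertices are the fibres of $\pi$, with $\sum_{g\in\Gamma}a(V,gW)$ arrows from $\pi V$ to $\pi W$.

\begin{theorem}[Mutation at loops and 2-cycles]\label{thm.loops}
In Setup~\ref{setup.loops}, the object $T$ is cluster-tilting and satisfies Setup~\ref{setup.cycles}. Its mutation $T'=T_m\shift{1}\oplus T_f$ is the lift of $\oT'$, and we have $\oQ=\pi(Q)$ and $\oQ'=\pi(Q')$.

In particular, suppose that $Q'$ has no loops or 2-cycles, for instance because no cluster-tilting object of $\cT$ has any. Then $\oQ'$ is obtained by forming $\mu(Q)$, deleting its loops and 2-cycles, and applying $\pi$.
\end{theorem}

\begin{proof}
Since $T$ is $\Gamma$-stable, \eqref{eq.covering} shows that $e(T,W)=0$ if and only if $e(\oT,\pi W)=0$. The latter means that $\pi W\in\add\oT$, that is, $W\in\add T$. So $T$ is cluster-tilting.

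Let $V$ and $W$ run through the vertices of $T$. Under \eqref{eq.covering}, the spaces $\bigoplus_g\rad(V,gW)$ form a nilpotent ideal of $\add\oT$. As $\Gamma$ acts freely, the quotient by this ideal consists of one copy of $k$ for each vertex. So the ideal is the radical, and its square is given by $\bigoplus_g\rad^2(V,gW)$, with $\rad^2$ taken in $\add T$. This proves $\oQ=\pi(Q)$. The same argument applies to the lift of any basic object.

It follows that at each vertex of $Q_{m,m}$, the number of incoming and the number of outgoing arrows of $Q_{m,m}$ both equal the number of loops at $\oT_m$. So $Q_{m,m}$ has no arrows or is a disjoint union of oriented cycles, and $\Lambda$ is a Nakayama algebra. Since $\Gamma$ permutes the $M_i$ transitively, all indecomposable projective $\Lambda$-modules have the same length. Thus Setup~\ref{setup.cycles} holds.

Now apply $\pi$ to the triangle $M_i\to D_{M_i}\to M_i\shift{1}\to M_i[1]$. By \eqref{eq.covering}, every map $\pi M_i\to\pi T_f$ is a sum of images of maps $M_i\to gT_f$, and these factor through $D_{M_i}$. So the first map of the triangle becomes a left $\add\oT_f$-approximation of $\oT_m$. Its cone $\pi(M_i\shift{1})$ is indecomposable and does not lie in $\add\oT_f$. Hence the approximation is minimal, and $\pi(M_i\shift{1})\simeq\oT'_m$. The $|\Gamma|$ objects $M_i\shift{1}$ are pairwise non-isomorphic, so they form the whole fibre over $\oT'_m$. Therefore $T'$ is the lift of $\oT'$, and $\oQ'=\pi(Q')$. The last assertion follows from Theorem~\ref{thm.cycles}.
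\end{proof}

\begin{remark}
This contains \cite[Theorem~4.4]{BO}. If there is no loop at $\oT_m$, then $L=1$ and no arrows are paired, so the rule is Fomin-Zelevinsky mutation at all vertices of the fibre.

Since Setup~\ref{setup.cycles} allows $l=1$, Theorem~\ref{thm.cycles} also applies directly in $\ocT$, whether or not a covering exists. It determines all arrows of $\oQ'$ at the mutated vertex, and the skew-symmetric matrix of $\oQ'$. The covering is needed only to find the loops and 2-cycles among the fixed vertices.
\end{remark}

\begin{example}[{\cite[Example~4.5]{BO}}]
Let $\oQ$ consist of a loop at $1$ and a 2-cycle between $1$ and $2$, covered threefold by the cluster-tilted algebra of type $\mathbb{D}_6$ with arrows $\alpha\colon1_j\to1_{j+1}$, $\beta\colon1_{j+1}\to2_j$ and $\gamma\colon2_j\to1_j$. Here $L=2$ and $\gamma\alpha=0$. So no $\gamma$ is free, and each is paired with the arrow $\beta$ at the same fixed vertex. The rule changes nothing, and $\oQ'\simeq\oQ$.
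\end{example}

\end{document}
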